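\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\JJ}{\cat{J}}
\newcommand{\KK}{\cat{K}}
\newcommand{\Grp}{\cat{Grp}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Cocone}{Cocone}

\title{Two-dimensional (co)limits for inner automorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A crossed module on a category induces a $2$-category whose $2$-cells are abstract inner automorphisms. For a representable crossed module, Hofstra and Karvonen proved that ordinary limits are $2$-limits, and that coinserters, coequifiers, coidentifiers and tensors by monoids exist given enough ordinary colimits. We give a short proof of this theorem. One lemma shows that the two-dimensional universal property of all these colimits is automatic, and the Yoneda lemma supplies the one-dimensional one. The same argument identifies exactly the weights for which such a theorem holds.
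\end{abstract}

\section{Introduction}

Consider the HNN-extension of a group $G$ along two embeddings $\psi,\phi\colon H\rightrightarrows G$. A homomorphism from it to a group $X$ amounts to a pair $(k,t)$, where $k\colon G\to X$ is a homomorphism and $t\in X$ conjugates $k\psi$ to $k\phi$. If conjugating elements are regarded as $2$-cells, this is one half of the assertion that the HNN-extension is a coinserter. The other half concerns morphisms between such pairs. But there is exactly one morphism out of $(k,t)$ for each element of $X$, just as there is exactly one $2$-cell out of a given homomorphism into $X$ for each element of $X$. The second half thus follows from the first, with no reference to how the extension was built.

Bergman~\cite{bergman} characterized the inner automorphisms of groups in categorical terms, and the crossed modules of Funk, Hofstra and Steinberg~\cite{fhs} axiomatize such automorphisms in an arbitrary category $\CC$. Each crossed module $\GG$ on $\CC$ gives a $2$-category $\CC_\GG$. The main theorem of Hofstra and Karvonen~\cite{hk}, restated as Theorem~\ref{thm:main} below, provides limits and four kinds of colimits in $\CC_\GG$ when $\GG$ is representable. Their proof constructs the colimits separately and verifies two universal properties for each construction. Tensors take three stages: first free groups, then all groups by way of connected colimits in $\Cat$, and finally monoids by group completion.

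In this note we prove the theorem by the reasoning of the first paragraph. A $2$-cell of $\CC_\GG$ is a pair consisting of its source and a group element, subject to no condition. This settles the claim about limits at once. It also gives Lemma~\ref{lem:automatic}, by which the two-dimensional universal property of a colimit is automatic if its weight is \emph{object-connected}. It then remains to represent a set-valued functor defined by equations, which takes one coequalizer. In particular, tensors by monoids need no reduction to groups. We end with Theorem~\ref{thm:weights}, a supplement showing that object-connectedness is the right condition.

Several ingredients have precedents. The observation that connectedness forces the components of a modification to share one group element is used in~\cite[Section 3]{hk} for conical colimits, and the conclusion of Lemma~\ref{lem:automatic} is also obtained there for the tensor $\mathbb{Z}\otimes 0$. For coinserters, coequifiers and coidentifiers, our argument produces the same coequalizers as theirs. Representing solution sets of equations by colimits is a standard device in the theory of algebra-valued functors~\cite{freyd}. The usual reason for a two-dimensional property of colimits to be automatic is the presence of cotensors by the arrow category~\cite{kelly}, but these are generally absent from $\CC_\GG$~\cite{hk}. Fujii and Lack~\cite[Section 3]{fl} study a stronger connectedness condition on weights, which excludes those for inserters and for cotensors by nontrivial monoids. For groups, Tang~\cite[Appendix A]{tang} shows by direct computation that fundamental groups of graphs of groups are weighted colimits.

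\section{Background}

\subsection{Weighted (co)limits}

All two-dimensional notions are strict, as in~\cite{kelly}, and all weights are small. We write $\Ob$ and $\Arr$ for the sets of objects and of arrows of a category. A limit in the underlying category of a $2$-category $\KK$ is a \emph{$2$-limit} if every $\KK(A,-)$ sends it to a limit in $\Cat$.

Given a diagram $D\colon\JJ\to\KK$ and a weight $W\colon\JJ\op\to\Cat$, put
\[\Cocone(X)=[\JJ\op,\Cat](W,\KK(D-,X)).\]
Its objects are the \emph{cocones on $X$}. An arrow $m\colon\mu\to\nu$ is a modification, that is, a family of $2$-cells $m_{j,w}\colon\mu_j(w)\to\nu_j(w)$, for $j\in\JJ$ and $w\in\Ob W(j)$, such that
\begin{equation}\label{eq:modification}
m_{i,W(u)w}=m_{j,w}D(u)\qquad\text{and}\qquad \nu_j(p)\circ m_{j,w}=m_{j,w'}\circ\mu_j(p)
\end{equation}
for all $u\colon i\to j$ in $\JJ$ and $p\colon w\to w'$ in $W(j)$. Composition with a cocone $\lambda$ on $Q$ gives functors
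\[(-)\lambda\colon\KK(Q,X)\to\Cocone(X),\]
which are $2$-natural in $X$. The cocone $\lambda$ is a \emph{colimit} if these are isomorphisms. It has the \emph{one-dimensional universal property} if they are bijective on objects. By the Yoneda lemma, a cocone with the latter property exists iff the ordinary functor $\Ob\Cocone(-)$ is representable.

\begin{definition}
An \emph{element} of $W$ is a pair $(j,w)$ with $w\in\Ob W(j)$. We call $W$ \emph{object-connected} if its elements form exactly one class under the equivalence relation generated by $(j,w)\sim(i,W(u)w)$ for $u\colon i\to j$.
\end{definition}

\begin{example}\label{ex:weights}
The following standard weights are object-connected.
\begin{itemize}
\item For coinserters, $\JJ$ is a parallel pair $a\rightrightarrows b$, and $W$ sends it to the two functors from the terminal category $W(b)=\cat{1}$ to the arrow category $W(a)=\cat{2}$.
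\item For coequifiers, one adds two parallel $2$-cells to this $\JJ$, and $W$ sends both to the nonidentity arrow of $\cat{2}$.
\item For coidentifiers, one adds a single $2$-cell instead, and $W$ is constant at $\cat{1}$.
\item For tensors by a monoid $M$, the shape $\JJ$ is terminal and $W$ picks out the one-object category $M$.
\end{itemize}
Indeed, in the first three cases every element is related to the only element over $b$, and in the last there is just one element.
\end{example}

\subsection{Crossed modules and their $2$-cells}

We use the conventions of~\cite{hk}, which are dual to those of~\cite[Section 5]{fhs}.

\begin{definition}
A \emph{crossed module} on a category $\CC$ is a functor $\GG\colon\CC\to\Grp$ together with homomorphisms $\gamma\colon\GG(X)\to\Aut(X)$ such that
\begin{align}
h\,\gamma(\alpha)&=\gamma(\GG(h)\alpha)\,h,\label{eq:natural}\\
\GG(\gamma(\alpha))\beta&=\alpha\beta\alpha^{-1}\label{eq:peiffer}
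\end{align}
for all $h\colon X\to Y$ and $\alpha,\beta\in\GG(X)$. It is \emph{representable} if $\GG\cong\CC(R,-)$ as set-valued functors, for some object $R$.
\end{definition}

\begin{definition}
The $2$-category $\CC_\GG$ has the objects and $1$-cells of $\CC$, and its $2$-cells are given by
\begin{equation}\label{eq:cells}
\Arr\CC_\GG(A,X)=\CC(A,X)\times\GG(X).
\end{equation}
The pair $(f,\alpha)$ has source $f$ and target $\gamma(\alpha)f$, and we call $\alpha$ its \emph{label}. Vertical composition multiplies labels, so every $2$-cell is invertible. Whiskering with $e\colon A'\to A$ and $h\colon X\to Y$ is given by
\begin{equation}\label{eq:whisker}
(f,\alpha)e=(fe,\alpha),\qquad h(f,\alpha)=(hf,\GG(h)\alpha).
\end{equation}
\end{definition}

The Peiffer identity~\eqref{eq:peiffer} provides the interchange law of $\CC_\GG$. The proof of the main theorem makes no other use of it.

\section{Two-dimensional (co)limits from one-dimensional ones}

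Fix a crossed module $(\GG,\gamma)$ on $\CC$. Our first statement does not require it to be representable.

\begin{lemma}\label{lem:automatic}
If $W$ is object-connected, then every $W$-weighted cocone in $\CC_\GG$ with the one-dimensional universal property is a colimit.
\end{lemma}

\begin{proof}
Let $m\colon\mu\to\nu$ be a modification of cocones on $X$. Precomposition does not change labels, so by the first equation in~\eqref{eq:modification} and object-connectedness, the components of $m$ have one common label $\alpha\in\GG(X)$. The pair $(\mu,\alpha)$ determines these components, namely $(\mu_j(w),\alpha)$. It therefore determines $\nu$ on objects, and also on arrows by the second equation in~\eqref{eq:modification}, as the components are invertible. So the map $m\mapsto(\mu,\alpha)$ is injective.

Now let $\lambda$ be a cocone on $Q$ with the one-dimensional universal property. The composite
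\[\CC(Q,X)\times\GG(X)\xrightarrow{\ (-)\lambda\ }\Arr\Cocone(X)\hookrightarrow\Ob\Cocone(X)\times\GG(X)\]
sends $(h,\alpha)$ to $(h\lambda,\alpha)$, and so is a bijection. Since the second map is injective, the first is a bijection too. Thus $(-)\lambda$ is bijective on arrows as well as on objects.
\end{proof}

\begin{theorem}[Hofstra and Karvonen~\cite{hk}]\label{thm:main}
Suppose that $\GG$ is representable.
\begin{enumerate}[label=(\roman*)]
\item Every limit that exists in $\CC$ is a $2$-limit in $\CC_\GG$.
\item Coinserters, coequifiers and coidentifiers exist in $\CC_\GG$ if $\CC$ has finite colimits.
\item The tensor of any object by any monoid exists in $\CC_\GG$ if $\CC$ has small colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ represent $\GG$.

(i) By~\eqref{eq:cells} and~\eqref{eq:whisker}, we have
\[\Ob\CC_\GG(A,-)=\CC(A,-)\qquad\text{and}\qquad\Arr\CC_\GG(A,-)\cong\CC(A,-)\times\CC(R,-).\]
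Both functors preserve limits, and limits in $\Cat$ are computed on objects and on arrows.

(ii) and (iii). By Example~\ref{ex:weights} and Lemma~\ref{lem:automatic}, it is enough to represent $\Ob\Cocone(-)$. Take $1$-cells $f,g\colon A\rightrightarrows B$, $2$-cells $f\to g$ with labels $\alpha,\beta$, or a monoid $M$, as appropriate. The sets of cocones on $X$ are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll}
\text{coinserter:}&\{(k,t)\in\CC(B,X)\times\GG(X)\mid\gamma(t)kf=kg\},\\
\text{coequifier:}&\{k\in\CC(B,X)\mid\GG(k)\alpha=\GG(k)\beta\},\\
\text{coidentifier:}&\{k\in\CC(B,X)\mid\GG(k)\alpha=1\},\\
M\otimes B\text{:}&\{(k,t)\in\CC(B,X)\times\GG(X)^M\mid\gamma(t_x)k=k,\ t_xt_y=t_{xy}\text{ for }x,y\in M\}.
\end{array}
\]
(In the last line $t_1=1$ follows, because $\GG(X)$ is a group.) Both sides of each equation are natural in $X$, by~\eqref{eq:natural} and because $\GG$ is a functor to groups. Hence $\Ob\Cocone(-)$ is the equalizer of two natural transformations between products of representable functors, and in the first three cases these products are finite. The products are represented by coproducts in $\CC$. By the Yoneda lemma, the two transformations come from a parallel pair of maps between these coproducts, and the coequalizer of that pair represents $\Ob\Cocone(-)$.
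\end{proof}

The proof is constructive. Writing $S\cdot B$ for the coproduct of $S$ copies of $B$, the four colimits are coequalizers of pairs
\[A\rightrightarrows B+R,\qquad R\rightrightarrows B,\qquad R\rightrightarrows B,\qquad M\cdot B+M^2\cdot R\rightrightarrows B+M\cdot R.\]
Lemma~\ref{lem:automatic} also contains two other results of~\cite[Section 3]{hk}. For the constant weight $\cat{1}$ on a connected category, it says that connected colimits in $\CC$ are $2$-colimits in $\CC_\GG$. If $\CC$ has an initial object $0$, the cocones on $X$ for the tensor $\mathbb{Z}\otimes 0$ are just the elements of $\GG(X)$, so the lemma says that this tensor exists iff $\GG$ is representable.

We finish by determining how far the argument reaches.

\begin{theorem}\label{thm:weights}
Let $W\colon\JJ\op\to\Cat$ be a weight and $D\colon\JJ\to\CC_\GG$ a diagram.
\begin{enumerate}[label=(\roman*)]
\item If $W$ is object-connected, $\GG$ is representable and $\CC$ has small colimits, then the $W$-weighted colimit of $D$ exists.
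\item If $W$ is not object-connected and the $W$-weighted colimit of $D$ exists, then $\GG(X)$ is trivial whenever there is a cocone on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We abbreviate an element $(j,w)$ to $w$. A cocone on $X$ consists of maps $k_w\colon D(j)\to X$, one for each element, and labels $t_p\in\GG(X)$, one for each arrow $p\colon w\to w'$ of each $W(j)$, subject to
\begin{gather}
\gamma(t_p)k_w=k_{w'},\qquad t_{p'p}=t_{p'}t_p,\label{eq:c1}\\
k_{W(u)w}=k_wD(u),\qquad t_{W(u)p}=t_p,\label{eq:c2}\\
t_{W(\theta)_w}=\GG(k_w)d_\theta.\label{eq:c3}
\end{gather}
Here $u$ ranges over the $1$-cells of $\JJ$ into $j$, $\theta$ ranges over the $2$-cells between them, and $d_\theta$ is the label of $D(\theta)$. The three lines express functoriality, naturality and $2$-naturality respectively.

(i) These equations are natural in $X$, so the proof of Theorem~\ref{thm:main}(iii) applies unchanged.

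(ii) Let $Q$ be the colimit. If $W$ has no elements, then $\CC_\GG(Q,X)\cong\Cocone(X)$ is terminal, and $\GG(X)$ is trivial by~\eqref{eq:cells}. Otherwise there are at least two classes of elements. Given a cocone $(k,t)$ on $X$ and $\alpha\in\GG(X)$, put $a_w=\alpha$ on one class and $a_w=1$ on the others, and define
\[k'_w=\gamma(a_w)k_w,\qquad t'_p=a_{w'}t_pa_w^{-1}.\]
Then $(k',t')$ satisfies~\eqref{eq:c1} by cancellation, and~\eqref{eq:c2} because $a$ is constant on classes. Both ends of $W(\theta)_w$ lie in the class of $w$, so~\eqref{eq:peiffer} gives
\[t'_{W(\theta)_w}=a_w(\GG(k_w)d_\theta)a_w^{-1}=\GG(k'_w)d_\theta,\]
which is~\eqref{eq:c3}. Thus $(k',t')$ is a cocone, and by construction the $2$-cells $(k_w,a_w)$ form a modification $(k,t)\to(k',t')$. This modification is induced by a single $2$-cell between maps $Q\to X$, so all its labels agree by~\eqref{eq:whisker}. Hence $\alpha=1$.
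\end{proof}

The constant diagram at $X$ always has a cocone on $X$, made of identities. So if $\CC$ has small colimits and $\GG$ is representable and nontrivial, then $\CC_\GG$ has all $W$-weighted colimits precisely when $W$ is object-connected.

\begin{example}
The $2$-category of groups arises from the identity functor on $\Grp$, which is represented by $\mathbb{Z}$, with $\gamma$ given by conjugation. Every diagram has a cocone on every group, with all $k_w$ and $t_p$ trivial. Therefore a weighted colimit of groups exists iff its weight is object-connected, whatever the diagram.
\end{example}

\end{document}
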